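\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\mupk}{\mu_{\mathrm p}}
\newcommand{\mutg}{\mu_{\mathrm{tang}}}
\newcommand{\HYL}{{\scriptscriptstyle(\mathrm{HYL})}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Criticality for partitions with counter terms]
{A short proof of criticality for random combinatorial partitions with counter terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adams and Dickson that the rate function of the \emph{Huang--Yang--Luttinger} (HYL) model of random partitions has two zeroes at one critical chemical potential and a single zero at all others. Deleting coordinates never increases the regularised energy. This confines the zeroes to a box on which the problem is convex except in one real variable. The proof uses one-variable calculus, removes a smallness assumption on the counter term, and gives a necessary and sufficient condition for coexistence. The same observation yields a direct proof of the underlying large deviation principle.
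\end{abstract}

\maketitle

\section{Introduction}
This paper gives an elementary proof of the main result of Adams and Dickson \cite[Theorem~3.14]{AD22}, the coexistence of two phases in their HYL model of random partitions.

\subsection{The reference measure}
A partition of an integer is determined by its occupation numbers $\mathcal N_k$, which count the parts, or \emph{cycles}, of length $k$. Product weights on these numbers were studied by Vershik \cite{Ver96}, and the ideal Bose gas provides the following example. Fix $d\in\N$, $\beta>0$ and $\alpha\le0$, write $v=(2N)^d$ for the volume, and let the $\mathcal N_k$ be independent Poisson variables with means $vq_k$, where
\[
q_k=\frac{\e^{\beta\alpha k}}{(4\pi\beta)^{d/2}k^{1+d/2}}\,,\qquad k\in\N.
\]
The reference measure $\nu_{N,\alpha}$ is the law of $(\mathcal N_k/v)_{k\in\N}$ on the space $\ell_1(\R_+)$ of non-negative summable sequences. The entropy and the particle density of $x\in\ell_1(\R_+)$ are
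\[
I(x)=\frac1\beta\sum_{k}\Big(x_k\log\frac{x_k}{\e q_k}+q_k\Big),\qquad D(x)=\sum_k kx_k\,,
\]
with $0\log0=0$. Both series have non-negative terms.

\subsection{The model}\label{sec-model}
For $a>b\ge0$ and $\mu\in\R$, the HYL model is given by
\[
H_\mu(x)=-\mu D(x)+\frac a2D(x)^2-\frac b2\sum_kk^2x_k^2\,,\qquad
\nu^\HYL_{N,\alpha,\mu}(\dd x)=\frac{\e^{-\beta vH_\mu(x)}}{Z_N}\,\nu_{N,\alpha}(\dd x),
\]
where $Z_N$ is the normalisation. The last sum in $H_\mu$ is the \emph{counter term}. The functional studied in \cite{AD22} is
\begin{equation}\label{F}
F_\mu=I+\Hb_\mu\,,\qquad \Hb_\mu(x)=H_\mu(x)-\frac{(\mu-aD(x))_+^2}{2(a-b)}\,,
\end{equation}
where $H_\mu(x)=\Hb_\mu(x)=+\infty$ if $D(x)=\infty$.

As in \cite{BLP88,AD21}, it helps to introduce a condensate density $y\ge0$. For $D(x)<\infty$ put
\begin{equation}\label{E}
E_\mu(x,y)=-\mu\varrho+\frac a2\varrho^2-\frac b2\Big(y^2+\sum_kk^2x_k^2\Big),\qquad \varrho=D(x)+y.
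\end{equation}
This equals $H_\mu(x)-(\mu-aD(x))y+\frac{a-b}2y^2$, and therefore
\begin{equation}\label{miny}
\Hb_\mu(x)=\min_{y\ge0}E_\mu(x,y).
\end{equation}
For $S\subset\N$, let $x^S$ be obtained from $x$ by setting the coordinates in $S$ to zero. Replacing $(x,y)$ by $(x^S,\,y+\sum_{k\in S}kx_k)$ preserves $\varrho$ and can only increase the sum of squares in \eqref{E}. Hence
\begin{equation}\label{delete}
\Hb_\mu(x^S)\le\Hb_\mu(x)\qquad\text{for all }x\in\ell_1(\R_+)\text{ and }S\subset\N.
\end{equation}
Both of our proofs start from this inequality.

\subsection{Organisation and summary of the paper}
Sections~\ref{sec-LDP} and~\ref{sec-var} state the results, and Sections~\ref{sec-LDPproof} and~\ref{sec-varproof} prove them. The main result is Theorem~\ref{THM-main}. Its proof is Section~\ref{sec-varproof}, which relies only on \eqref{miny} and \eqref{delete}. The large deviation principle, Theorem~\ref{THM-LDP}, is not needed there. We include it so that the link between $F_\mu$ and the random partitions is also proved in full.

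The proof of coexistence in \cite{AD22} begins with the stationarity equations for $F_\mu$, whose solutions involve a choice between two branches of the Lambert function in every coordinate. These solutions are sorted into continuous families, and those using the lower branch are excluded by an additional bound on $b$. The three remaining families are compared by a chain rule in $\ell_1$ and a reflection argument. Here we do not classify stationary points. Inequality \eqref{delete} shows at once that every minimiser satisfies $x_k\le\e q_k$. On this box the problem is strictly convex for each fixed $y$, and what remains is a function of $y$ whose derivative has the sign of a convex function. Existence of minimisers is part of the conclusion, so no compactness or semicontinuity is required.

The HYL interaction originates in \cite{HYL57}. Variational formulas with a condensate variable were obtained for its momentum space version in \cite{BLP88,BDLP90}, and the jump of the condensate density was proved in \cite{BLP88}. Cycle models in which the counter term acts only on long cycles are treated in \cite{AD21,DV21}. The closest argument to ours is in \cite{AD21}, where the two zeroes are found for such a model. The shift $\mu\mapsto\mu-ay$ and an analogue of our function $m$ appear there, but convexity in the short cycles is automatic, as they carry no counter term. Bounding a sum of squares by the square of the sum is a familiar device for long cycles; see \cite[Section~4.3]{AD22}. To our knowledge the new step is to apply it to the short cycles, where it restores convexity. Our final comparison of the two phases is Maxwell's equal-area rule.

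\section{Large Deviation Principle}\label{sec-LDP}
The density of $\nu_{N,\alpha}$ with respect to $\nu_{N,0}$ is proportional to $\e^{\beta v\alpha D}$. Thus
\begin{equation}\label{shift}
\nu^\HYL_{N,\alpha,\mu}=\nu^\HYL_{N,0,\mu+\alpha}\,,
\end{equation}
and the case $\alpha=0$ already contains every measure of the model.

\begin{theorem}[\textbf{Large deviation principle}; cf.\ {\cite[Theorem~2.4]{AD22}}]\label{THM-LDP}
Let $d\in\N$, $\beta>0$, $a>b\ge0$, $\mu\in\R$ and $\alpha=0$. Then $(\nu^\HYL_{N,0,\mu})_{N\ge1}$ obeys the large deviation principle on $\ell_1(\R_+)$ with speed $\beta v$ and good rate function $F_\mu-\inf F_\mu$. Moreover, $\frac1{\beta v}\log Z_N\to-\inf F_\mu$.
\end{theorem}

\begin{remark}
For $\alpha<0$, it follows from \eqref{shift} that the rate function is, up to a constant, \eqref{F} with $(\mu+\alpha-aD)_+$ in place of $(\mu-aD)_+$. This shift accounts for the exponential cost of a long cycle, and it is missing from the formula in \cite[Theorem~2.4]{AD22}. In the next section we nevertheless allow every $\alpha\le0$ in \eqref{F}, so that both versions of the functional are covered.\hfill$\diamond$
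\end{remark}

\section{Variational analysis, pressure, and criticality}\label{sec-var}
Let $d\ge3$, and let $W_0\colon[-1/\e,\infty)\to[-1,\infty)$ be the inverse of $w\mapsto w\e^w$. Following \cite{AD22}, define for $z\le0$
\[
\tilde h(z)=-\frac1{b\beta}\sum_k\frac1kW_0\Big(-b\beta k^2q_k\exp\Big(\frac{ab}{a-b}\beta kz\Big)\Big),
\]
and put
\[
\mupk=a\tilde h(0),\qquad \mutg=a\inf_{z\le0}\{\tilde h(z)-z\}.
\]
Since $k^2q_k\le q_1$, the value $\tilde h(0)$, and with it $\mupk$, is defined exactly when
\[
0<b\le b^*:=\frac1{\e\beta q_1}\,.
\]
We shall see that $\tilde h$ is then continuous and convex. Its left derivative $\tilde h'(0-)$ at zero, possibly infinite, is thus also the limit of its slopes as $z\uparrow0$. We call $p(\mu)=-\inf F_\mu$ the \emph{pressure}.

\begin{theorem}[\textbf{Two simultaneous minimisers}]\label{THM-main}
Let $d\ge3$, $\beta>0$, $\alpha\le0$, $0<b<a$ and $b\le b^*$.
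\begin{enumerate}[(a)]
\item Suppose that
\begin{equation}\label{slope}
\tilde h'(0-)>1.
\end{equation}
Then there is a unique $\mu^*\in(\mutg,\mupk)$ such that $F_\mu$ has exactly one minimiser for every real $\mu\ne\mu^*$, while $F_{\mu^*}$ has exactly two, $\xi^1$ and $\xi^2$. They satisfy
\[
D(\xi^1)>\mu^*/a>D(\xi^2).
\]
The pressure is continuously differentiable on $\R\setminus\{\mu^*\}$, and $p'(\mu^*-)<p'(\mu^*+)$.
\item If \eqref{slope} fails, then $\mutg=\mupk$ and $F_\mu$ has exactly one minimiser for every $\mu\in\R$.
\item Condition \eqref{slope} always holds if $d\in\{3,4\}$ and $\alpha=0$. For all other $(d,\alpha)$, it fails when $b$ is sufficiently small.
\end{enumerate}
\end{theorem}

\begin{remark}[\textbf{Comparison with {\cite[Theorem~3.14]{AD22}}}]
That theorem has the conclusion of (a). It is formulated in terms of $\mupk$ and so presupposes $b\le b^*$. It also assumes $b<(\beta q_1)^{-1}\e^{-\beta\mupk/a}$, which we do not need. It imposes \eqref{slope} for $d\ge5$ and regards this condition as automatic for $d=3,4$. By (c) this is correct for $\alpha=0$, which by \eqref{shift} is no restriction on the model. If $\alpha<0$ is kept in \eqref{F}, then (b) and (c) show that \eqref{slope} has to be assumed in dimensions $3$ and $4$ as well.\hfill$\diamond$
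\end{remark}

\section{Proof of the large deviation principle}\label{sec-LDPproof}
We prove Theorem~\ref{THM-LDP}. We drop the index $\mu$ and work with the unnormalised measures $M_N=\e^{-\beta vH}\nu_{N,0}$. From \eqref{E},
\begin{equation}\label{stable}
E(x,y)\ge-\mu\varrho+\frac{a-b}2\varrho^2,
\end{equation}
so $H$, $\Hb$ and $F$ are bounded below.

\step{Step I: Truncation.}
Let $\pi_Kx=(x_1,\dots,x_K,0,\dots)$, let $I^K$ be the sum of the first $K$ terms of $I$, and put $F^K=I^K+\Hb\circ\pi_K$. The functions $F^K$ are continuous, and they increase with $K$ by \eqref{delete}. They converge pointwise to $F$, by \eqref{F} if $D(x)<\infty$ and by \eqref{stable} otherwise. In particular $F$ is lower semicontinuous, and
\begin{equation}\label{approx}
F(\pi_Kx)=F^K(x)+\frac1\beta\sum_{k>K}q_k\longrightarrow F(x)\qquad\text{as }K\to\infty.
\end{equation}

\step{Step II: Upper bound.}
Let $C$ be compact and $c<\inf_CF$. The increasing open sets $\{F^K>c\}$ cover $C$, so $F^K>c$ on $C$ for some $K$. The bound $n!\ge(n/\e)^n$ gives $\nu_{N,0}(\pi_Kx=z)\le\e^{-\beta vI^K(z)}$, and $H\ge\Hb\circ\pi_K$ by \eqref{delete}. Only $O(v^K)$ values $z\in\pi_KC$ have positive probability. Hence
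\[
M_N(C)\le O(v^K)\,\e^{-\beta vc}.
\]
The sets $C_R=\{x\colon\sum_kx_k\log(k+1)\le R\}$ are closed and bounded with uniformly small tails, and so they are compact. By the exponential Chebyshev inequality,
\begin{equation}\label{tight}
\nu_{N,0}(C_R^{\rm c})\le\exp\Big(-\frac{vR}4+v\sum_kq_k(k+1)^{1/4}\Big),
\end{equation}
and the series converges. As $H$ is bounded below and $R$ is arbitrary, we obtain $\limsup_N\frac1{\beta v}\log M_N(C)\le-\inf_CF$ for every closed $C$.

\step{Step III: Lower bound.}
Let $U$ be open and $x\in U$. We claim that
\[
\liminf_{N\to\infty}\frac1{\beta v}\log M_N(U)\ge-F(x).
\]
By \eqref{approx} we may assume that $x=\pi_Kx$. Choose $y$ attaining the minimum in \eqref{miny}. Consider the single partition with $n_k=\lfloor vx_k\rfloor$ cycles of each length $k\le K$, one cycle of length $L=K+1+\lfloor vy\rfloor$, and no others. Its empirical cycle count $x^N$ converges to $x$ in $\ell_1$, and $H(x^N)\to E(x,y)=\Hb(x)$. Its reference probability is
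\[
\e^{-v\sum_kq_k}\,vq_L\prod_{k\le K}\frac{(vq_k)^{n_k}}{n_k!}=\e^{-\beta vI(x)+o(v)},
\]
by Stirling's formula and because $\log q_L=O(\log v)$ when $\alpha=0$. This proves the claim.

Applied to the whole space, the two bounds give $\frac1{\beta v}\log Z_N\to-\inf F$, which is finite. Dividing $M_N$ by $Z_N$ gives the large deviation principle. Finally, the lower bound for $U=C_R^{\rm c}$ and \eqref{tight} show that each level set of $F$ lies in some $C_R$, so the rate function is good.\qed

\section{Variational analysis, pressure, and criticality -- Proofs}\label{sec-varproof}
We prove Theorem~\ref{THM-main}. Put $G_\mu(x,y)=I(x)+E_\mu(x,y)$, so that $F_\mu(x)=\min_{y\ge0}G_\mu(x,y)$ by \eqref{miny}.

\step{Step I: Restriction to a box.}
Let $B=\prod_k[0,\e q_k]$. Since $\sum_kkq_k<\infty$, the series defining $F_\mu$ converge absolutely on $B$. Suppose that $x\notin B$ and $F_\mu(x)<\infty$, and take $S=\{k\colon x_k>\e q_k\}$. Then $x^S\in B$, and \eqref{delete} gives
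\[
F_\mu(x)-F_\mu(x^S)\ge I(x)-I(x^S)=\frac1\beta\sum_{k\in S}x_k\log\frac{x_k}{\e q_k}>0.
\]
So $F_\mu$ has the same infimum and the same minimisers as its restriction to $B$. It therefore suffices to minimise $G_\mu$ over $B\times[0,\infty)$.

\step{Step II: Minimising over $x$.}
The entropy and the counter term of coordinate $k$ add up to
\[
j_k(u)=\frac1\beta\Big(u\log\frac u{\e q_k}+q_k\Big)-\frac b2k^2u^2,\qquad\text{with}\quad
\varphi_k(u):=\frac{j_k'(u)}k=\frac1{\beta k}\log\frac u{q_k}-bku.
\]
For $u\le\e q_k$ we have $b\beta k^2u\le b/b^*\le1$. Hence the strictly concave function $\varphi_k$ increases strictly on $(0,\e q_k]$, from $-\infty$ to $\varphi_k(\e q_k)\ge0$. Let $\xi_k(s)$ be its inverse, continued by the constant $\e q_k$ for $s>\varphi_k(\e q_k)$. Then, for every $s\in\R$,
\begin{equation}\label{coord}
\xi_k(s)\text{ is the unique minimiser of }u\mapsto j_k(u)-sku\text{ on }[0,\e q_k].
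\end{equation}
Each $\xi_k$ is continuous and non-decreasing on $\R$, and strictly convex on $(-\infty,0]$. The uniformly convergent series
\[
r(s):=D(\xi(s))=\sum_kk\xi_k(s)
\]
inherits these properties. Thus $s\mapsto s+ar(s)$ has a continuous, strictly increasing inverse $\sigma\colon\R\to\R$.

Fix $y\ge0$ and let $s=\sigma(\mu-ay)$, which means that $s=\mu-a(r(s)+y)$. Completing the square, we get for $x\in B$
\[
G_\mu(x,y)=\sum_k\big(j_k(x_k)-skx_k\big)+\frac a2\big(D(x)-r(s)\big)^2+\text{terms independent of }x.
\]
By \eqref{coord}, the unique minimiser over $B$ is $x(y):=\xi(\sigma(\mu-ay))$. It remains to minimise $V_\mu(y):=G_\mu(x(y),y)$ over $y\ge0$.

Put $g(y)=(\partial_yG_\mu)(x(y),y)=-by-\sigma(\mu-ay)$. For all $y,y'\ge0$,
\[
V_\mu(y')\le G_\mu(x(y),y')=V_\mu(y)+g(y)(y'-y)+\frac{a-b}2(y'-y)^2.
\]
Exchanging $y$ and $y'$ and using the continuity of $g$, we conclude that
\begin{equation}\label{Vprime}
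V_\mu'(y)=-by-\sigma(\mu-ay).
\end{equation}

\step{Step III: Minimising over $y$.}
Apply the increasing map $s\mapsto s+ar(s)$ to the two numbers $-by$ and $\sigma(\mu-ay)$. This shows that
\begin{equation}\label{sign}
V_\mu'(y)\text{ has the sign of }m(y)-\mu,\qquad\text{where } m(y):=(a-b)y+ar(-by).
\end{equation}
The function $m$ is continuous and strictly convex on $[0,\infty)$ and tends to infinity. Let $y_0$ be its minimiser. For $s\le0$, the equation $\varphi_k(\xi_k(s))=s$ says that $w=-b\beta k^2\xi_k(s)\ge-1$ solves $w\e^w=-b\beta k^2q_k\e^{\beta ks}$. Hence $\tilde h(z)=r(\frac{ab}{a-b}z)$, and $m(y)=a(\tilde h(z)-z)$ for $z=-\frac{a-b}ay$. Consequently
\[
\mupk=m(0),\qquad\mutg=m(y_0),\qquad\text{and \eqref{slope} holds if and only if }y_0>0.
\]
For $\mu\ge\mutg$, let $Y(\mu)$ be the root of $m(y)=\mu$ in $[y_0,\infty)$. It is continuous in $\mu$. From \eqref{sign} we read off the following.
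\begin{enumerate}[(i)]
\item If $\mu\le\mutg$, then $V_\mu$ is strictly increasing, and $0$ is its only minimiser.
\item If $\mu\ge\mupk$, then $V_\mu$ decreases strictly up to $Y(\mu)$ and increases strictly afterwards, so $Y(\mu)$ is its only minimiser.
\item If $\mutg<\mu<\mupk$, then $V_\mu'$ has the successive signs $+,-,+$, with the last change at $Y(\mu)$. So the minimum is attained, and only $0$ and $Y(\mu)$ can attain it.
\end{enumerate}
If $y_0=0$, then (i) and (ii) cover all $\mu$, which proves (b).

Now let $y_0>0$. For $\mu\ge\mutg$, the point $Y(\mu)$ minimises $V_\mu$ on $[y_0,\infty)$, so \eqref{Vprime} gives
\[
A(\mu):=V_\mu(0)-V_\mu(Y(\mu))=\max_{y\ge y_0}\int_0^y\big(bt+\sigma(\mu-at)\big)\,\dd t .
\]
The function $A$ is continuous because $Y$ and $\sigma$ are. It is strictly increasing because each of the integrals is strictly increasing in $\mu$. By (i) and (ii), $A(\mutg)<0<A(\mupk)$. Hence $A$ has a unique zero $\mu^*$, and $\mutg<\mu^*<\mupk$. The only minimiser of $V_\mu$ is $0$ for $\mu<\mu^*$ and $Y(\mu)$ for $\mu>\mu^*$. At $\mu^*$ the minimisers are $0$ and $y^*:=Y(\mu^*)>0$.

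By Steps I and II, $F_\mu$ has a unique minimiser for $\mu\ne\mu^*$. Since $V_{\mu^*}'(y^*)=0$, the minimisers of $F_{\mu^*}$ are $\xi^1=\xi(\sigma(\mu^*))$ and $\xi^2=\xi(-by^*)$. They satisfy
\[
\mu^*-aD(\xi^1)=\sigma(\mu^*)<\sigma(\mupk)=0,\qquad \mu^*-aD(\xi^2)=(a-b)y^*>0,
\]
and in particular they are distinct.

\step{Step IV: The pressure.}
If $(x,y)$ minimises $G_\mu$, then for every $\mu'$
\[
p(\mu')\ge-G_{\mu'}(x,y)=p(\mu)+(\mu'-\mu)\varrho,\qquad \varrho=D(x)+y=\frac{\mu-\sigma(\mu-ay)}a\,.
\]
Take $y=0$ on $(-\infty,\mu^*]$ and $y=Y(\mu)$ on $[\mu^*,\infty)$. On each of these half-lines $\varrho$ is continuous in $\mu$, so exchanging $\mu$ and $\mu'$ shows that $p'=\varrho$ there, with one-sided derivatives at $\mu^*$. Therefore
\[
p'(\mu^*+)-p'(\mu^*-)=\frac{\sigma(\mu^*)-\sigma(\mu^*-ay^*)}a>0,
\]
which completes the proof of (a).

\step{Step V: The slope condition.}
Since $\varphi_k(q_k)<0$, we have $q_k\le\xi_k(0)\le\e q_k$. Monotone convergence of the difference quotients gives
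\[
r'(0-)=\sum_k\frac{k}{\varphi_k'(\xi_k(0))}=\sum_k\frac{\beta k^2\xi_k(0)}{1-b\beta k^2\xi_k(0)}\,,
\]
where a fraction with vanishing denominator is read as $+\infty$. Hence
\[
\beta\sum_kk^2q_k\le r'(0-)\le\frac{\e\beta}{1-b/b^*}\sum_kk^2q_k\,.
\]
If $\alpha=0$ and $d\in\{3,4\}$, the series diverges, and $\tilde h'(0-)=\frac{ab}{a-b}r'(0-)=\infty$. In all other cases it converges, and $\tilde h'(0-)\to0$ as $b\downarrow0$. This proves (c).\qed

\end{document}
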